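\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate,parskip,hyperref}
\usepackage[margin=3cm]{geometry}

\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\Span}{span}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\hn}{\widehat{\nabla}}
\newcommand{\hR}{\widehat{R}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

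\begin{document}

\title{The Spinorial Goldberg Problem in Even Dimensions and on Sasaki-Einstein Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a compact Einstein manifold of positive scalar curvature and even dimension $n\geq 8$ carries a generalized Killing spinor only if it is a round sphere and the spinor is Killing. In odd dimensions $n\geq 9$ we prove that every generalized Killing spinor on a compact Sasaki-Einstein manifold is Killing, and that positive Einstein metrics with special holonomy carry none. In particular, the canonical spinor of a $7$-dimensional $3$-Sasakian manifold has no counterpart among generalized Killing spinors in higher dimensions, contrary to an expectation of Moroianu and Semmelmann. Finally, we show by example that compactness cannot be dropped in the Sasaki-Einstein case.
\end{abstract}

\maketitle
\tableofcontents

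\section{Introduction}

Much of what is known about special spinor fields comes from holonomy theory. A parallel spinor forces the metric to be Ricci-flat with special holonomy \cite{Wang}, and B\"ar \cite{Bar} classified the complete simply-connected manifolds with real Killing spinors by extending these spinors to parallel spinors on the cone. Outside dimensions $6$ and $7$ the only examples are spheres and Sasaki-Einstein manifolds, among them the $3$-Sasakian ones. If a parallel spinor is restricted to an arbitrary hypersurface instead, the result satisfies
\begin{equation}\label{GKS}
\nabla_X\psi=\tfrac12\,WX\cdot\psi\qquad\text{for all }X\in TM,
\end{equation}
where $W$ is the shape operator. Non-zero solutions of (\ref{GKS}) for a symmetric endomorphism field $W$ are called \emph{generalized Killing spinors} \cite{BGM}, and for real analytic data they all arise in this way \cite{AMM}. We call a solution \emph{genuine} if $W$ is not a constant multiple of the identity.

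A well-known genuine solution is the \emph{canonical spinor}, found by Agricola and Friedrich \cite{AF} on $7$-dimensional $3$-Sasakian manifolds. It persists, along with three auxiliary spinors, on $3$-$(\alpha,\delta)$-Sasaki manifolds of that dimension \cite{AD}. Agricola and Hofmann \cite{AH} extended the auxiliary spinors to all dimensions $4k-1$, but their $\mathcal H$-Killing equation involves Clifford multiplication by $2$-forms. Whether (\ref{GKS}) itself has genuine solutions on higher-dimensional $3$-Sasakian manifolds is part of a problem posed by Moroianu and Semmelmann \cite{MSa}, in analogy with the Goldberg conjecture and Sekigawa's theorem \cite{Sek}:

\begin{center}
\emph{Is a generalized Killing spinor on a compact Einstein manifold\\ of positive scalar curvature necessarily Killing?}
\end{center}

They showed that the answer is yes in dimensions $2$ and $4$ and on the spheres $S^5$ and $S^8$, and that it is no in dimensions $3$, $6$ and $7$ \cite{MSa,MSb}. For $n\geq 8$ they knew of no genuine solutions, but expected that some could be constructed, at least on $3$-Sasakian manifolds. Recent work treats special choices of $W$ \cite{Imada} or large spaces of solutions \cite{FL}. We know of no earlier result for general Einstein metrics above dimension $4$.

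The purpose of this article is to answer the question affirmatively in every even dimension $n\geq8$, and for all Einstein metrics of dimension $n\geq 8$ which have a Killing spinor or special holonomy. We attach to a solution of (\ref{GKS}) the holonomy algebra of its ambient manifold. This algebra can be defined even if no ambient manifold exists, and we go through the possibilities on Berger's list. The Einstein condition enters through the smaller root $\mu$ of $x^2-(\tr W)x+n-1$, which satisfies $\mu\leq1$ with equality exactly for Killing spinors.

The individual sections contain the following:

\begin{itemize}
\item In \S\ref{sec:even} we treat reducible ambient holonomy by a maximum principle along a gradient flow. We obtain Theorem \ref{thm:even}: in even dimension $n\geq4$, $n\neq6$, the only generalized Killing spinors on compact positive Einstein manifolds are the Killing spinors of the round sphere.
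\item In \S\ref{sec:hk} we treat hyperK\"ahler ambient holonomy by an integral formula (Theorem \ref{thm:hk}). Spinors play no role in these two arguments, so they also apply to Einstein hypersurfaces of Ricci-flat manifolds (Corollary \ref{cor:hyp}).
\item Section \ref{sec:odd} concerns odd dimensions $n\geq 9$. By Theorem \ref{thm:odd}, there are no genuine solutions on compact Sasaki-Einstein manifolds, hence none on $3$-Sasakian manifolds of dimension at least $11$. There are no solutions at all on positive Einstein manifolds with special holonomy, such as products and non-spherical symmetric spaces. The latter statement also holds for $n=5$ and settles the case of $S^2\times S^3$ raised in \cite{MSa}.
\item Finally, in \S\ref{sec:special} we construct genuine solutions on incomplete Sasaki-Einstein manifolds of every odd dimension $n\geq5$, so the expectation of \cite{MSa} that examples exist is correct locally.
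\end{itemize}

We do not settle the problem completely. For $n\geq 8$, the case left open is that of an odd-dimensional Einstein manifold with holonomy $\SO(n)$ and without Killing spinors, whose ambient holonomy algebra is exactly $\mathfrak{su}(\frac{n+1}{2})$.

\section{Preliminaries}

General references are \cite{Friedrich} for spin geometry, \cite{Besse} for holonomy and \cite{BG} for Sasakian geometry. Manifolds are connected and of dimension $n\geq3$. Spinors are complex, and $X\cdot X=-|X|^2$. We write $\la\,,\ra$ for the metric and its complex bilinear extension, and set
\[
(X\wedge Y)Z=\la Y,Z\ra X-\la X,Z\ra Y,
\]
so that the unit sphere has curvature $R(X,Y)=X\wedge Y$. A skew-symmetric endomorphism $A$ is identified with the $2$-form $\la A\,\cdot,\cdot\ra$, and a scalar with the corresponding multiple of the identity.

\subsection{The Ambient Curvature Tensor}

In this subsection we encode (\ref{GKS}) by a connection on a bundle of rank $n+1$. The device of adjoining a formal normal vector underlies the cone and cylinder constructions \cite{Bar,BGM}, and is used for smooth data in \cite{FL}.

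Let $W$ be a symmetric endomorphism field on $(M,g)$, and put
\[
H=\tr W,\qquad C(X,Y)=(\nabla_XW)Y-(\nabla_YW)X,\qquad B=HW-W^2-\Ric.
\]
On $E=TM\oplus\R\nu$, with $\nu$ a unit vector orthogonal to $TM$, consider the metric connection
\[
\hn_XY=\nabla_XY-\la WX,Y\ra\nu,\qquad \hn_X\nu=WX .
\]
Its curvature is
\begin{equation}\label{curv}
\hR(X,Y)=R(X,Y)-WX\wedge WY+C(X,Y)\wedge\nu,\qquad X,Y\in TM.
\end{equation}
The cyclic sum of $\la C(X,Y),Z\ra$ vanishes and $B$ is symmetric. Hence (\ref{curv}) extends uniquely to an algebraic curvature tensor $\hR$ on $E$ with
\[
\hR(X,\nu)\nu=BX .
\]
By the choice of $B$, the Ricci contraction $\widehat{\Ric}$ of $\hR$ vanishes on $TM\times TM$. If $M$ is a hypersurface with shape operator $W$ in a Ricci-flat manifold, then $\hR$ is the ambient curvature tensor.

\begin{lemma}\label{lem:spinor}
A solution $\psi\neq0$ of (\ref{GKS}) is $\hn$-parallel and is annihilated by all values of $\hR$. Moreover $\widehat{\Ric}=0$.
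\end{lemma}
\begin{proof}
The isomorphism $\mathrm{Cl}(TM)\cong\mathrm{Cl}^0(E)$, $X\mapsto X\cdot\nu$, makes the spinor bundle a $\mathrm{Cl}^0(E)$-module. The spin lift of $\hn_X=\nabla_X+WX\wedge\nu$ is $\nabla_X-\frac12WX\cdot$. Thus $\psi$ is parallel, and $\hR(X,Y)\psi=0$ for $X,Y\in TM$.

In the induced $\mathrm{Cl}(E)$-module, the first Bianchi identity gives
\[
\sum_a\epsilon_a\cdot\hR(U,\epsilon_a)\psi=-\tfrac12\widehat{\Ric}(U)\cdot\psi\qquad\text{for all }U\in E,
\]
where $(\epsilon_a)$ is an orthonormal basis of $E$. For $U=X\in TM$ this reads $\hR(X,\nu)\psi=-\frac12\widehat{\Ric}(X,\nu)\psi$. As $\hR(X,\nu)$ acts by a skew-Hermitian operator, both sides vanish. Taking $U=\nu$ now gives $\widehat{\Ric}(\nu)=0$.
\end{proof}

\subsection{Ambient Holonomy}

Suppose now that $M$ is simply-connected, and fix $p\in M$.

\begin{definition}
The \emph{ambient holonomy algebra} $\h\subseteq\mathfrak{so}(E_p)$ is the Lie algebra generated by the $\hn$-parallel transports to $p$ of all values of $\hR$. We call an endomorphism field of $E$ \emph{parallel} if it is $\hn$-parallel and commutes with all values of $\hR$.
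\end{definition}

By the Ambrose-Singer theorem, $\h$ contains the holonomy algebra of $\hn$. So every endomorphism of $E_p$ commuting with $\h$ extends to a parallel one. If $\Pi$ is a parallel orthogonal projection and $J$ is a parallel orthogonal complex structure, then the pair symmetry of $\hR$ gives
\begin{equation}\label{pair}
\hR(\Pi U,U')=\hR(U,\Pi U'),\qquad \hR(JU,JU')=\hR(U,U')\qquad\text{for all }U,U'\in E.
\end{equation}

We use the holonomy classification in its algebraic form:

\begin{theorem}\label{thm:berger}\emph{(\cite{Berger,Simons,Alek}, see also \cite[Chap.\ 10]{Besse}).}
An irreducible subalgebra of $\mathfrak{so}(N)$ which is generated by the values of Ricci-flat algebraic curvature tensors is one of $\mathfrak{so}(N)$, $\mathfrak{su}(N/2)$, $\mathfrak{sp}(N/4)$, $\mathfrak g_2$ $(N=7)$ and $\mathfrak{spin}(7)$ $(N=8)$.
\end{theorem}

Since $\mathfrak{so}(n+1)$ annihilates no non-zero spinor, Lemma \ref{lem:spinor} has the following consequence.

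\begin{corollary}\label{cor:list}
If (\ref{GKS}) has a non-zero solution, then $\h$ is reducible, or it is one of $\mathfrak{su}(m)$ $(n=2m-1)$, $\mathfrak{sp}(k)$ $(n=4k-1)$, $\mathfrak g_2$ $(n=6)$ and $\mathfrak{spin}(7)$ $(n=7)$.
\end{corollary}

\subsection{The Einstein Condition}

Let $\Ric=\lambda g$ with $\lambda=n-1$, and assume $\widehat{\Ric}=0$. Then $\tr B=0$, that is,
\begin{equation}\label{scal}
H^2-|W|^2=n\lambda .
\end{equation}
Since $n|W|^2\geq H^2$, we have $H^2\geq n^2$, with equality exactly where $W=\pm\Id$. Reversing $\nu$ replaces $W$ by $-W$, so we may assume that $H\geq n$.

\begin{definition}
\emph{Einstein data} consist of a simply-connected manifold $(M^n,g)$ with $\Ric=\lambda g$, $\lambda=n-1$, and a symmetric endomorphism field $W$ with $\widehat{\Ric}=0$ and $H\geq n$.
\end{definition}

A generalized Killing spinor on a compact positive Einstein manifold yields, after rescaling, Einstein data on the universal cover. This cover is compact by Myers' theorem. The spinor is Killing if and only if these data have $W=\Id$.

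\begin{lemma}\label{lem:mu}
For Einstein data, the smaller root $\mu$ of $x^2-Hx+\lambda$ is a smooth function with $0<\mu\leq1$, and $\mu=1$ exactly where $W=\Id$. Furthermore,
\[
B=(W-\mu)\Big(\frac\lambda\mu-W\Big),\qquad \ker B=\ker(W-\mu).
\]
\end{lemma}
\begin{proof}
The polynomial has positive discriminant, is positive at $0$, and equals $n-H\leq0$ at $1$. Its other root is $\lambda/\mu$. This gives everything but the last claim. If $\lambda/\mu$ were an eigenvalue of $W$, then (\ref{scal}) would give
\[
n\lambda\leq(\mu+\lambda/\mu)^2-\lambda^2/\mu^2\leq2\lambda+1,
\]
which is false for $n\geq3$.
\end{proof}

\section{Generalized Killing Spinors in Even Dimensions}\label{sec:even}

In this section we solve the problem in even dimensions. The case $n=4$ of the following theorem is due to Moroianu and Semmelmann \cite{MSa}.

\begin{theorem}\label{thm:even}
Let $(M^n,g)$ be a compact Einstein spin manifold of positive scalar curvature, with $n\geq4$ even and $n\neq6$. If $M$ carries a generalized Killing spinor $\psi$, then $(M,g)$ is a round sphere and $\psi$ is a Killing spinor.
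\end{theorem}

In these dimensions $\h$ is reducible by Corollary \ref{cor:list}. An orientable spherical space form of even dimension is a sphere. It therefore suffices to prove the next statement, which holds in every dimension.

\begin{theorem}\label{thm:red}
Compact Einstein data with reducible ambient holonomy have $W=\Id$ and constant sectional curvature.
\end{theorem}

Fix a parallel orthogonal projection $\Pi\neq0,\Id$ of $E$, and write
\[
\Pi X=SX+\la V,X\ra\nu,\qquad \Pi\nu=V+u\nu ,
\]
with $S$ a symmetric endomorphism field, $V$ a vector field and $u$ a function on $M$. Replacing $\Pi$ by $\Id-\Pi$ replaces $(S,V,u)$ by $(1-S,-V,1-u)$. The conditions $\Pi^2=\Pi$ and $\hn\Pi=0$ become
\begin{gather}
|V|^2=u(1-u),\qquad SV=(1-u)V,\qquad S^2X=SX-\la V,X\ra V,\label{proj}\\
\grad u=2WV,\qquad \nabla_XV=(S-u)WX,\qquad (\nabla_XS)Y=-\la WX,Y\ra V-\la V,Y\ra WX.\label{dproj}
\end{gather}

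The first lemma turns the Einstein condition into a linear differential equation for $W$ along $V$. Its first step extends an observation made for $n=4$ in \cite[\S4]{MSa}, where a vector field built from the two half-spinors is shown to lie in $\ker B$ and to be an eigenvector of $W$.

\begin{lemma}\label{lem:ode}
The set $\{V\neq0\}$ is dense. We have $WV=\mu V$, $SW=WS$ and
\begin{equation}\label{ode}
(\nabla_VW)X=X(\mu)V-\frac\lambda\mu\,(W-\mu)(S-u)X\qquad\text{for all }X\in TM.
\end{equation}
\end{lemma}
\begin{proof}
Taking $U=U'=\nu$ in (\ref{pair}) gives $\hR(V,\nu)=0$. Hence $BV=0$, and $WV=\mu V$ by Lemma \ref{lem:mu}. Taking $U=X$ and $U'=\nu$, and evaluating on $\nu$, gives
\begin{equation}\label{CV}
C(X,V)=B(S-u)X .
\end{equation}

Suppose that $V$ vanishes on a connected non-empty open set. We may assume that $u=0$ there, so that $S\neq0$. Then $SW=0$ by (\ref{dproj}), whence $WS=0$ and $BS=-\lambda S\neq0$. This contradicts (\ref{CV}).

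Since $\mu V$ is a gradient, the endomorphism $X\mapsto X(\mu)V+\mu(S-u)WX$ is symmetric. This says that
\[
\mu(SW-WS)=\grad\mu\wedge V .
\]
The left hand side annihilates the common eigenvector $V$ of $S$ and $W$. The right hand side does so only if it vanishes. Thus $SW=WS$.

Finally, differentiating $WV=\mu V$ gives $(\nabla_XW)V=X(\mu)V-(W-\mu)(S-u)WX$. By (\ref{CV}) and Lemma \ref{lem:mu},
\[
(\nabla_VW)X=(\nabla_XW)V-C(X,V)=X(\mu)V+(W-\mu)(S-u)\Big(-W+W-\frac\lambda\mu\Big)X. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:red}]
We claim that no eigenvalue of $W$ exceeds $1$. Otherwise this happens at some point $p$ with $V_p\neq0$. On $V_p^\perp$ the endomorphism $S$ is a projection commuting with $W$, while $V_p$ has the eigenvalue $\mu\leq1$. After possibly replacing $\Pi$ by $\Id-\Pi$, we thus find a unit vector $X\perp V_p$ with $SX=X$ and $\la WX,X\ra>1$.

Let $\gamma\colon[0,\infty)\to M$ be the integral curve of $-V$ starting at $p$. Extend $X$ along $\gamma$ by Levi-Civita parallel transport. By (\ref{proj}) and (\ref{dproj}) we have $\nabla_VV=(1-2u)\mu V$, so $X$ stays orthogonal to $V$. Then $(\nabla_VS)X=0$, so $SX=X$ along $\gamma$. Moreover $\dot u=-2\mu|V|^2\leq0$, so $u\leq u(p)<1$ along $\gamma$.

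By (\ref{ode}), the function $w(t)=\la WX,X\ra$ satisfies
\[
\dot w=\frac\lambda\mu(1-u)(w-\mu)\ \geq\ \lambda\,(1-u(p))\,(w-1)
\]
as long as $w>1$. Hence $w$ grows exponentially, which is impossible on a compact manifold. This proves the claim.

It follows that $H\leq n$, and so $W=\Id$. Now $\hn$ is the Levi-Civita connection of the cone over $M$, and $\Pi$ shows that this cone has reducible holonomy. By Gallot's theorem \cite{Gallot}, a cone with reducible holonomy over a complete manifold is flat. So $g$ has constant curvature $1$.
\end{proof}

\section{HyperK\"ahler Ambient Holonomy}\label{sec:hk}

In this section we deal with the algebras $\mathfrak{sp}(k)$ in Corollary \ref{cor:list}. Here the symmetries of $\hR$ give a pointwise inequality for $W$, which Bochner's formula forces to be an equality.

\begin{theorem}\label{thm:hk}
Compact Einstein data of dimension $n=4k-1\geq7$ with $\h\subseteq\mathfrak{sp}(k)$ have $W=\Id$.
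\end{theorem}

Let $J_1,J_2,J_3$ be parallel complex structures on $E$ satisfying the quaternion relations. We extend $W$ and $B$ by zero on $\nu$, and denote by $P$ the orthogonal projection of $E$ onto $TM$. The quaternion-linear part of a symmetric endomorphism $A$ of $E$ is
\[
A^q=\tfrac14\Big(A-\sum_{i=1}^3J_iAJ_i\Big).
\]
The map $A\mapsto A^q$ is an orthogonal projection, and it preserves traces and non-negativity.

\begin{lemma}\label{lem:hk}
At every point,
\[
H^2-4|W^q|^2\geq\lambda(n-3)+\lambda(n-5)(1-\mu^2).
\]
\end{lemma}
\begin{proof}
The Bianchi identity gives the usual formula for bisectional curvature,
\[
\la BU,U\ra+\la BJ_1U,J_1U\ra=\la\hR(U,J_1U)J_1\nu,\nu\ra\qquad\text{for all }U\in E.
\]
By (\ref{pair}), the right hand side changes sign when $U$ is replaced by $J_2U$. Adding the two identities shows that $B^q=0$.

By Lemma \ref{lem:mu} we have
\[
(\lambda/\mu-\mu)(W-\mu P)=B+(W-\mu P)^2 .
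\]
Hence $Q=(W-\mu P)^q$ is non-negative. Its trace is $\kappa=H-n\mu=\lambda(1-\mu^2)/\mu$. The multiplicities of its eigenvalues are divisible by $4$, so $4|Q|^2\leq \kappa^2$.

The endomorphism $P^q$ equals $\frac34$ on the quaternionic line through $\nu$ and $1$ on its complement. Thus $4|P^q|^2=4n-3$ and $\la P^q,Q\ra\leq \kappa$. From $W^q=\mu P^q+Q$ we obtain
\begin{align*}
H^2-4|W^q|^2&\geq(n\mu+\kappa)^2-(4n-3)\mu^2-8\mu \kappa-\kappa^2\\
&=\lambda(n-3)\mu^2+2\lambda(n-4)(1-\mu^2),
\end{align*}
which is the stated bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hk}]
The unit vector fields $\xi_i=J_i\nu$ satisfy $\nabla\xi_i=PJ_iW$, so they are divergence-free. Bochner's formula gives
\[
\int_M\lambda=\int_M\Ric(\xi_i,\xi_i)=-\int_M\tr(\nabla\xi_i\circ\nabla\xi_i)=-\int_M\tr(J_iWJ_iW).
\]
Summing over $i$ yields $\int_M(4|W^q|^2-|W|^2-3\lambda)=0$. By (\ref{scal}) this is the same as
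\[
\int_M\big(H^2-4|W^q|^2-\lambda(n-3)\big)=0 .
\]
Since $n>5$, Lemma \ref{lem:hk} forces $\mu\equiv1$.
\end{proof}

An Einstein hypersurface of positive scalar curvature in Euclidean space is part of a round sphere \cite{Fialkow}. Theorems \ref{thm:red} and \ref{thm:hk} extend this as follows.

\begin{corollary}\label{cor:hyp}
Let $M^n$, $n\geq3$, be a compact Einstein manifold of positive scalar curvature, isometrically immersed in a Ricci-flat manifold $Z^{n+1}$, which need not be complete. If the restricted holonomy group of $Z$ is reducible, or contained in $\Sp(k)$ with $n+1=4k\geq8$, then $M$ is totally umbilical.
\end{corollary}
\begin{proof}
After rescaling, the immersion induces Einstein data on the universal cover of $M$. Their algebra $\h$ lies in the holonomy algebra of $Z$.
\end{proof}

\section{Generalized Killing Spinors in Odd Dimensions}\label{sec:odd}

In this section we turn to the algebras $\mathfrak{su}(m)$, and prove our main result in odd dimensions:

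\begin{theorem}\label{thm:odd}
Let $(M^n,g)$ be a compact Einstein spin manifold of positive scalar curvature and odd dimension, carrying a generalized Killing spinor $\psi$.
\begin{enumerate}[(i)]
\item If $n=5$ or $n\geq9$, then the restricted holonomy group of $g$ is $\SO(n)$.
\item If $n\geq9$ and the universal cover of $M$ is Sasaki-Einstein, or equivalently carries a Killing spinor, then $\psi$ is a Killing spinor.
\item If $n\geq9$ and $\psi$ is genuine, then $\h=\mathfrak{su}(\frac{n+1}2)$, and (\ref{GKS}) has at most two linearly independent solutions for the given $W$.
\end{enumerate}
\end{theorem}

\begin{corollary}
Every generalized Killing spinor on a compact $3$-Sasakian manifold of dimension at least $11$ is a Killing spinor. The product Einstein metric on $S^2\times S^3$ carries no generalized Killing spinor.
\end{corollary}

The proof takes up the next three subsections. Throughout them we fix Einstein data of dimension $n=2d+1\geq5$ with a parallel orthogonal complex structure $J$ on $E$.

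\subsection{The Induced Almost Contact Structure}

Put $\xi=J\nu$, $\eta=\la\xi,\cdot\ra$ and $\D=\ker\eta$, and write $JX=\varphi X-\eta(X)\nu$. Then $(\varphi,\xi,\eta)$ is an almost contact metric structure, and $\hn J=0$ gives
\begin{equation}\label{acs}
\nabla_X\xi=\varphi WX,\qquad (\nabla_X\varphi)Y=\eta(Y)WX-\la WX,Y\ra\xi .
\end{equation}
These are the familiar equations for a hypersurface of a K\"ahler manifold (cf.\ \cite{CF}). We denote by $\D^{1,0}$ the $i$-eigenspace of $\varphi$, and by $K$ the sectional curvature of $g$.

\begin{lemma}\label{lem:kahler}
The following identities hold.
\begin{enumerate}[(i)]
\item $R(X,Y)=WX\wedge WY$ for all $X,Y\in\D^{1,0}$.
\item $K(X,\xi)=\la WX,X\ra\la W\xi,\xi\ra-\la WX,\xi\ra^2+\la B\varphi X,\varphi X\ra$ for all unit vectors $X\in\D$.
\item With $F=W\varphi+\varphi W$ and $\zeta=\la W\xi,\cdot\ra$, we have
\[
d\varphi=0,\qquad d\eta=F,\qquad d\zeta=WF+FW-HF+2\lambda\varphi .
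\]
\end{enumerate}
\end{lemma}
\begin{proof}
By (\ref{pair}), $\hR(X,Y)=0$ for $X,Y\in\D^{1,0}$, and (i) follows from (\ref{curv}). Also by (\ref{pair}),
\[
\hR(X,\xi)=-\hR(\varphi X,\nu)\qquad\text{for all }X\in TM.
\]
Evaluating on $\xi=J\nu$ gives $\hR(X,\xi)\xi=-JB\varphi X$, which together with (\ref{curv}) proves (ii). Evaluating on $\nu$ gives $C(X,\xi)=-B\varphi X$, and hence
\[
\nabla_X(W\xi)=(\nabla_\xi W)X-B\varphi X+W\varphi WX .
\]
Since $\nabla_\xi W$ is symmetric, $d\zeta=2W\varphi W-B\varphi-\varphi B$. Substituting $B=HW-W^2-\lambda$ gives the last formula in (iii). The other two follow by skew-symmetrizing (\ref{acs}).
\end{proof}

\subsection{Einstein Metrics with Special Holonomy}

Part (i) of Lemma \ref{lem:kahler} places decomposable $2$-forms in the complexified holonomy algebra of $g$. We first check that they do not all vanish. Compactness is not needed in this subsection.

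\begin{lemma}\label{lem:rank}
The open set on which $\dim_\C W\D^{1,0}\geq2$ is dense.
\end{lemma}
\begin{proof}
Suppose that $\dim_\C W\D^{1,0}\leq1$ on a non-empty open set. The dimension is then exactly $1$, because $W$ has rank at least $2$ by (\ref{scal}). So
\[
\D'=\{X\in\D: WX=W\varphi X=0\}
\]
is a smooth $\varphi$-invariant distribution of rank $n-3\geq2$. The tensors $\eta$, $\zeta$, $F$ and $G=WF+FW-HF$ all annihilate $\D'$.

Take a local unit section $X$ of $\D'$, and let $\tau$ be the component of $[X,\varphi X]$ in the rank $3$ bundle $\U=(\D')^\perp$. By Lemma \ref{lem:kahler}(iii),
\begin{equation}\label{tau}
\eta(\tau)=-d\eta(X,\varphi X)=0,\qquad \eta(W\tau)=\zeta(\tau)=-d\zeta(X,\varphi X)=-2\lambda .
\end{equation}
In particular, $\tau$ and $W\tau$ are linearly independent sections of $\U$.

A closed $2$-form $\sigma$ annihilating $\D'$ satisfies $0=d\sigma(X,\varphi X,\cdot)=-\sigma(\tau,\cdot)$. Both $F=d\eta$ and $G=d\zeta-2\lambda\varphi$ are closed. Hence $F\tau=0$ and $FW\tau=G\tau=0$. A skew-symmetric endomorphism of $\U$ with two independent null vectors is zero, so $F=0$. But then $\varphi W\xi=F\xi=0$, and $\zeta$ is a multiple of $\eta$. This contradicts (\ref{tau}).
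\end{proof}

\begin{proposition}\label{prop:hol}
The holonomy algebra $\mathfrak k$ of $g$ is $\mathfrak{so}(n)$.
\end{proposition}
\begin{proof}
We distinguish two cases.

\emph{(i) Suppose that $TM=T_1\oplus T_2$ is a non-trivial parallel splitting.} A skew-symmetric endomorphism of rank $2$ preserving the splitting vanishes on one summand. By Lemma \ref{lem:kahler}(i), every plane in $W\D^{1,0}$ therefore lies in $T_1^\C$ or in $T_2^\C$. By Lemma \ref{lem:rank} we may assume that $W\D\subseteq T_1$ on a non-empty open set.

On this set $WY\in\R\xi$ for all $Y\in T_2$, so (\ref{acs}) gives $\nabla_Y\xi=0$ and $\nabla_Y\varphi=0$. The operators $R(Y,Y')$ with $Y,Y'\in T_2$ thus annihilate $\xi$ and commute with $\varphi$. Their common kernel is $T_1$, because $\Ric>0$. Hence $\xi\in T_1$, and $\varphi$ preserves $T_1$ and $T_2$.

Now $\varphi WX=\nabla_X\xi\in T_1$ for all $X$. So $W$ takes values in $T_1$ and vanishes on $T_2$. Consequently $\zeta$ vanishes on the integrable distribution $T_2$. On the other hand, Lemma \ref{lem:kahler}(iii) gives $d\zeta=2\lambda\varphi\neq0$ on $T_2$, a contradiction.

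\emph{(ii) Suppose that $\mathfrak k$ is irreducible.} Since $n$ is odd, $\mathfrak k$ is semisimple and acts irreducibly on $\C^n$. By Lemmas \ref{lem:kahler}(i) and \ref{lem:rank}, the closed invariant cone of elements of $\mathfrak k^\C$ of rank at most $2$ is non-zero. By Borel's fixed point theorem it contains a root vector $E_\theta$ for the highest root $\theta$ of some simple ideal.

If $\mathfrak k$ were not simple, then $\C^n$ would be a tensor product of two representations of odd dimension at least $3$, with $E_\theta$ acting on one factor only. It would then have rank at least $3$. So $\mathfrak k$ is simple. It is not of type $A_1$, since $E_\theta$ would then have rank $n-1>2$.

The map $E_\theta$ is injective on the sum of the weight spaces whose weights pair negatively with $\theta$. As the weights are symmetric about $0$, at most two of them pair positively with $\theta$. As $n$ is odd, $0$ is a weight, and therefore so is every short root (every root, in the simply-laced case). The number of short roots pairing positively with $\theta$ is at least $3$ in the simply-laced case. It equals $2$, $2r-2$, $6$ and $2$ for $B_r$, $C_r$, $F_4$ and $G_2$ respectively.

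Since $C_2=B_2$, this leaves $B_r$ and $G_2$. The highest weight pairs positively with $\theta$, so it must be a short root. Thus $\mathfrak k=\mathfrak{so}(n)$, or $\mathfrak k=\mathfrak g_2$ and $n=7$. The latter would force $\Ric=0$.
\end{proof}

\subsection{Sasaki-Einstein Metrics}

Assume now that $n\geq9$ and that $g$ is Sasaki-Einstein. Let $\xi_0$ be the Reeb field and put $\varphi_0=\nabla\xi_0$. We are free to replace $(\xi_0,\varphi_0)$ by $(-\xi_0,-\varphi_0)$.

The Weyl tensor $\mathcal W(X,Y)=R(X,Y)-X\wedge Y$ is the curvature of the K\"ahler cone. So its values annihilate $\xi_0$ and commute with $\varphi_0$, and $\mathcal W(\varphi_0X,\varphi_0Y)=\mathcal W(X,Y)$. In particular, $K=1$ on planes containing $\xi_0$. By Lemma \ref{lem:kahler}(i),
\begin{equation}\label{weyl}
\mathcal W(X,Y)=WX\wedge WY-X\wedge Y\qquad\text{for all }X,Y\in\D^{1,0}.
\end{equation}
We first show that these relations leave only one pointwise alternative to $W=\Id$.

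\begin{lemma}\label{lem:alt}
At a point where $\xi\neq\pm\xi_0$, either $W=\Id$ or all of the following hold:
\begin{enumerate}[(a)]
\item the eigenvalues of $W$ are $n$, $n$, $2-n$, and $1$ with multiplicity $n-3$;
\item $\D'=\ker(W-1)$ is $\varphi$-invariant and orthogonal to $\xi$ and $\xi_0$, and $\varphi_0=\pm\varphi$ on $\D'$;
\item $W\varphi\xi_0=n\,\varphi\xi_0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $\xi_0=\cos\theta\,\xi+\sin\theta\,e$, with $0<\theta<\pi$ and $e\in\D$ a unit vector. Put
\[
f=\varphi e,\qquad \U=\Span\{\xi,e,f\},\qquad \D'=\U^\perp .
\]

\emph{Step 1: $W=\pm1$ on $\D'$.} Consider the linear forms $a(X)=\la X,\xi_0\ra$ and $b(X)=\la WX,\xi_0\ra$ on $\D^{1,0}$. The kernel of $a$ is $(\D')^{1,0}$, which has dimension $d-1\geq3$. Evaluating (\ref{weyl}) on $\xi_0$ gives
\begin{equation}\label{ab}
b(Y)WX-b(X)WY=a(Y)X-a(X)Y .
\end{equation}
Taking $0\neq X\in\ker a\cap\ker b$ shows that $\ker b\subseteq\ker a$. So $a=wb$ for some $w\neq0$, and (\ref{ab}) gives $WX=wX$ for $X\in\ker a$. Thus $w$ is real, $W=w$ on $\D'$, and $W$ preserves $\U$.

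By (\ref{weyl}), $(w^2-1)X\wedge Y$ commutes with $\varphi_0$ for all $X,Y\in\ker a$. Suppose that $w^2\neq1$. Then $\varphi_0$ preserves every plane in $\ker a$, and so acts on $\ker a$ as a scalar $c$. We have $c\neq0$ because $\D'\perp\xi_0$. But then $[\varphi_0,X\wedge Y]=2c\,X\wedge Y\neq0$ for independent $X,Y$. Hence $w=\pm1$.

\emph{Step 2: the shape of $W$ on $\U$.} Put $N=\Id-wW$, which vanishes on $\D'$. Equation (\ref{scal}) becomes
\begin{equation}\label{scalN}
(\tr N)^2-|N|^2=2(n-1)\tr N .
\end{equation}
Let $Z=N(e-if)\in\U^\C$. If $Z=0$, then $N$ has rank at most $1$, so (\ref{scalN}) gives $N=0$. Since $H>0$, this means that $W=\Id$.

Suppose from now on that $Z\neq0$. For all $X\in\ker a$, (\ref{weyl}) gives $\mathcal W(X,e-if)=-X\wedge Z$. Therefore $Z\perp\xi_0$, and all the planes $\Span\{X,Z\}$ are $\varphi_0$-invariant. It follows that $\varphi_0Z=\mp iZ$.

Consequently $Ne$ and $Nf$ are orthogonal, have the same non-zero length, and span a $\varphi_0$-invariant plane. This plane is $\U\cap\xi_0^\perp$, so $\varphi_0$ preserves $\U$ and $\D'$. From
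\[
0=[\varphi_0,X\wedge Z]=(\varphi_0X\mp iX)\wedge Z
\]
we conclude that $\varphi_0=\pm\varphi$ on $\D'$.

The plane $\U\cap\xi_0^\perp$ has the orthonormal basis $v=-\sin\theta\,\xi+\cos\theta\,e$ and $f$. As $Ne$ and $Nf$ are orthogonal and of equal length, $|\la Ne,f\ra|=|\la Nf,v\ra|$. As $N$ is symmetric,
\[
\la Ne,f\ra=\la Nf,e\ra=\cos\theta\,\la Nf,v\ra .
\]
Since $|\cos\theta|<1$, both quantities vanish. Hence $Nf=pf$, where $|p|=|Ne|\neq0$.

\emph{Step 3: the eigenvalues.} Let $t$ and $\Delta$ be the trace and determinant of $N$ on the invariant plane $\Span\{\xi,e\}$. Equation (\ref{scalN}) reads
\[
pt+\Delta=(n-1)(p+t).
\]
This plane contains $\xi_0$, so $K(e,\xi)=1$. Furthermore,
\[
\la Bf,f\ra=(n-p-t)(1-p)-(1-p)^2-(n-1)=pt-t-(n-1)p .
\]
Lemma \ref{lem:kahler}(ii) says that $1=(1-t+\Delta)+\la Bf,f\ra$, that is,
\[
pt+\Delta=2t+(n-1)p .
\]
Comparing the two equations gives $t=0$ and $\Delta=(n-1)p$. Since $t=0$, we also have $\Delta=-|Ne|^2=-p^2$. Hence $p=1-n$.

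So $wW$ has the eigenvalue $n$ on $f$, and the eigenvalues $n$ and $2-n$ on $\Span\{\xi,e\}$. Its trace is $2n-1>0$, which forces $w=1$. As $\varphi\xi_0=\sin\theta\,f$, this proves (a), (b) and (c).
\end{proof}

The second alternative does occur locally (see \S\ref{sec:special}), so a global argument is needed to exclude it.

\begin{proposition}\label{prop:SE}
If $M$ is compact, then $W=\Id$.
\end{proposition}
\begin{proof}
Let $O=\{\xi\neq\pm\xi_0\}$. We first show that $W=\Id$ near any interior point of $M\setminus O$. We may assume that $\xi=\xi_0$ there, so that $\varphi W=\varphi_0$. It follows that $W\xi=\alpha\xi$ for a function $\alpha$, that $W$ commutes with $\varphi$, and that $W^2=1$ on $\D$. For each eigenvalue $w=\pm1$ of $W$ on $\D$, Lemma \ref{lem:kahler}(ii) gives $(\alpha+H)w=n+1$. So only one sign occurs. Then $H=\alpha+(n-1)w$, which gives $\alpha=w$, and $H>0$ gives $W=\Id$.

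By Lemma \ref{lem:alt}, the function $H$ therefore takes values in $\{n,2n-1\}$ on a dense set, and so it is constant. Suppose that $H=2n-1$. Then $O$ is dense, and (a) and (b) hold on all of $M$ by continuity. The sign in (b) is constant, and we may take it to be $+$.

Orient the rank $3$ bundle $\U=(\D')^\perp$ in such a way that $\varphi X=\xi\times X$ on $\U$. Then $\varphi_0X=\varepsilon\,\xi_0\times X$ on $\U$, for a constant sign $\varepsilon$.

By (\ref{acs}),
\[
\grad\la\xi,\xi_0\ra=-W\varphi\xi_0-\varphi_0\xi .
\]
On $O$ the two terms have lengths $n\sin\theta$ and $\sin\theta$, by (c). So $\la\xi,\xi_0\ra$ has no critical point in $O$. Its maximum and minimum are thus $1$ and $-1$, and there is a point at which $\xi=\varepsilon\xi_0$.

At this point $\varphi=\varphi_0$, so $\mathcal W(X,Y)=0$ for all $X,Y\in\D^{1,0}$. By (\ref{weyl}), $X\wedge(WY-Y)=0$ for all $X\in(\D')^{1,0}$ and $Y\in\D^{1,0}$. Hence $W=1$ on $\D$, contradicting (a). Therefore $H=n$.
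\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:odd}]
Pass to the associated Einstein data. If $\h$ is reducible, then $\psi$ is Killing and $g$ has constant curvature by Theorem \ref{thm:red}, so all three statements hold.

Otherwise, since $n\neq7$, Corollary \ref{cor:list} shows that $\h$ is $\mathfrak{su}(m)$ or $\mathfrak{sp}(k)$. In both cases $E$ has a parallel complex structure. Then (i) is Proposition \ref{prop:hol} and (ii) is Proposition \ref{prop:SE}. The equivalence of the two hypotheses in (ii) is B\"ar's classification \cite{Bar}.

For (iii), Theorem \ref{thm:hk} excludes $\mathfrak{sp}(k)$. All solutions for the given $W$ are $\hn$-parallel and annihilated by $\h=\mathfrak{su}(m)$. This algebra annihilates only a $2$-dimensional subspace of the full spin module $\Lambda^\bullet\C^m$.
\end{proof}

\section{The Special Cases of Incomplete Metrics and Low Dimensions}\label{sec:special}

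In this section we show that the hypotheses on compactness and dimension are needed. For the example we use a criterion of Conti and Fino. An $\SU(d)$-structure on $M^{2d+1}$ is given by forms $(\eta,\Phi,\Omega)$ which, in a local orthonormal coframe, read
\[
\eta=e^{2d+1},\qquad \Phi=\sum_{j=1}^de^{2j-1}\wedge e^{2j},\qquad \Omega=\bigwedge_{j=1}^d(e^{2j-1}+ie^{2j}).
\]

\begin{proposition}\label{prop:CF}\emph{(\cite[Lemma 1, Prop.\ 2]{CF}).}
The spinor defined by a real analytic $\SU(d)$-structure is a generalized Killing spinor if and only if $d\Phi=0$ and $d(\eta\wedge\Omega)=0$. If it is a Killing spinor, then $d\eta$ is a constant multiple of $\Phi$.
\end{proposition}

\begin{theorem}\label{thm:example}
In every odd dimension $n\geq5$ there is an incomplete Sasaki-Einstein manifold carrying a genuine generalized Killing spinor.
\end{theorem}
\begin{proof}
Let $n=2l+3$ and $M=(0,1)\times\C^l\times\R^2$, with coordinates $(r,z,x,t)$. Let $\omega$ be the flat K\"ahler form on $\C^l$, and put $\sigma=dx+A$, where $A$ is a polynomial $1$-form on $\C^l$ with $dA=2\omega$. Set $s=r^{l+2}$, $c=\sqrt{1-s^2}$ and
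\[
f=\frac{r^{l+1}}{c}\,dr,\qquad k=r^{-l}\sigma+s\,dt,\qquad k'=c\,dt,\qquad g=r^2|dz|^2+f^2+k^2+(k')^2 .
\]
This is a metric of Calabi type over a flat base (cf.\ \cite{GMSW}). We define two $\SU(l+1)$-structures compatible with $g$ by
\begin{gather*}
\eta_\pm=sk\pm ck',\qquad e_\pm=ck\mp sk',\qquad \Phi_\pm=r^2\omega+f\wedge e_\pm,\\
\Omega_\pm=\exp\big(\pm i(l+2)t\big)\,r^l\,dz_1\wedge\dots\wedge dz_l\wedge(f+ie_\pm).
\end{gather*}
Expanding these expressions gives
\begin{gather*}
\eta_\pm=r^2\sigma+(s^2\pm c^2)\,dt,\qquad \Phi_\pm=\tfrac12d(r^2\sigma)+(1\mp1)\,r^{2l+3}\,dr\wedge dt,\\
r^l\eta_\pm\wedge(f+ie_\pm)=\big(s\sigma+r^l(s^2\pm c^2)\,dt\big)\wedge f\mp ic\,\sigma\wedge dt .
\end{gather*}
Clearly $d\Phi_\pm=0$. We have $dc=-(l+2)sf$, and $d\sigma=2\omega$ has zero wedge product with $dz_1\wedge\dots\wedge dz_l$. So, up to a non-zero factor, $d(\eta_\pm\wedge\Omega_\pm)$ equals
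\[
dz_1\wedge\dots\wedge dz_l\wedge\big(dt\wedge\sigma\wedge f+f\wedge\sigma\wedge dt\big)=0 .
\]
By Proposition \ref{prop:CF}, both structures define generalized Killing spinors.

The same two identities give $d\Omega_+=i(l+2)\,\eta_+\wedge\Omega_+$, and $d\eta_+=2\Phi_+$. These equations say that the cone over $(M,g)$ is Calabi-Yau, so $g$ is Sasaki-Einstein. On the other hand,
\[
d\eta_-=d(r^2\sigma)+4(l+2)\,r^{2l+3}\,dr\wedge dt,\qquad 2\Phi_-=d(r^2\sigma)+4\,r^{2l+3}\,dr\wedge dt .
\]
These forms are not proportional, so the second spinor is genuine.
\end{proof}

\begin{remark}
Theorem \ref{thm:even} fails for $n=6$, since the product metric on $S^3\times S^3$ carries genuine solutions \cite{SH,MSa}. Theorem \ref{thm:odd}(ii) fails for $n=7$ because of the canonical spinor \cite{AF}, and for $n=3$ by \cite{MSa}. Our arguments locate these exceptions on Berger's list. By Corollary \ref{cor:list} and Theorems \ref{thm:red} and \ref{thm:hk}, a genuine solution on a compact positive Einstein manifold has $\h=\mathfrak g_2$ if $n=6$. If $n=7$, it has $\h=\mathfrak{spin}(7)$ or $\h=\mathfrak{su}(4)$.
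\end{remark}

\begin{remark}
What remains of the problem for $n\geq8$ is whether compact Einstein data with $\h=\mathfrak{su}(m)$ must have $W=\Id$. For real analytic data this asks whether a compact Einstein hypersurface of positive scalar curvature in a Calabi-Yau manifold of complex dimension $m\geq5$ is totally umbilical. We do not know the answer. Theorem \ref{thm:example} shows that no purely local argument can prove it.
\end{remark}

\end{document}
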